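\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}

\title[Silva's arrangement of 51 lines]{A short proof that Silva's arrangement of 51 lines is simplicial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Silva's theorem that an icosahedral arrangement of $51$ real lines is simplicial and sporadic, with $t_2=120$, $t_3=190$, $t_5=36$, and $t_6=15$. The original proof determines all $361$ intersection points by calculation in a quartic number field. Ours uses three concurrences: two are visible by inspection, and the third comes from a single reflection. By symmetry they leave room for at most $120$ double points, while Melchior's inequality requires at least $120$. Equality gives simpliciality and all the intersection numbers at once. Neither the lines nor their intersection points need to be listed.
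\end{abstract}
\maketitle

\section{Introduction}

Finitely many lines in $\PP^2(\R)$ form a \emph{simplicial} arrangement if they cut the plane into triangles. Three infinite families are known: the near-pencils, in which all lines but one are concurrent, and two families $\mathcal R(1)$ and $\mathcal R(2)$ derived from regular polygons, whose members have $2n$ and $4m+1$ lines, respectively~\cite[Section~1]{CM19}. Any other simplicial arrangement is \emph{sporadic}.

No sporadic example in Gr\"unbaum's catalogue~\cite{Gru09}, or among those added by Cuntz~\cite{Cun12,Cun22}, has more than $37$ lines, and this bound was conjectured to hold in general; see~\cite[Conjectures~1.1 and~1.3]{CM19}. Silva~\cite{Sil26} recently found a counterexample with $51$ lines. His proof, the only one known to us, is a finite certificate. It lists the $51$ lines, generates twelve orbits of points, checks that these orbits are disjoint, and substitutes a representative of each into all the line equations. The resulting intersection numbers turn out to give equality in Melchior's inequality~\cite{Mel41}.

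We prove the same theorem without a certificate. In the notation of~\cite{Sil26}, put
\[
 \varphi=\frac{1+\sqrt5}{2},\qquad s=\sqrt{\varphi}>0.
\]
The cyclic permutations of $(0,\pm\varphi,\pm1)$ are the vertices of a regular icosahedron, and $I$ denotes its group of $60$ rotations. Points are written $(x:y:z)$, and $[a:b:c]$ stands for the line $ax+by+cz=0$. The \emph{multiplicity} of a point is the number of lines of the arrangement through it, and $t_r$ is the number of points of multiplicity $r\ge2$. Irreducibility, supersolvability, and the characteristic polynomial are those of the corresponding arrangement of planes in $\R^3$.

\begin{theorem}[Silva~{\cite[Theorem~1.1]{Sil26}}]\label{thm:main}
The union
\[
 \A_{51}=I\cdot[1:0:0]\ \cup\ I\cdot[0:\varphi:1]\ \cup\ I\cdot[0:1:s]
\]
is an irreducible simplicial arrangement of $51$ distinct lines, with
\[
 (t_2,t_3,t_5,t_6)=(120,190,36,15)
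\]
and $t_r=0$ for every other $r$. It divides $\PP^2(\R)$ into $720$ triangles, with $1080$ edges and $361$ vertices, and its characteristic polynomial is
\[
 \chi_{\A_{51}}(T)=(T-1)(T^2-50T+669).
\]
It is sporadic, and it is not supersolvable.
\end{theorem}

The simplification comes from using Melchior's inequality before the intersection numbers are known. A concurrence among the lines can only raise Melchior's lower bound for $t_2$, and it removes pairs of lines that might otherwise form double points. It is therefore enough to exhibit concurrences until the lower and upper bounds for $t_2$ agree. The inequality then excludes all further incidences.

The arrangement is Silva's, as are the two concurrences in Lemma~\ref{lem:points}(a) and~(c); the orbit in part~(b) is a row of his table. The fact that an oblique crossing with a mirror lies on a third line is classical. It underlies the polygonal arrangements and B\"or\"oczky's examples (see~\cite{GT13}), as well as the kaleidoscope constructions of Eppstein and Berman~\cite{Ber08}. What we add is the derivation of Lemma~\ref{lem:points}(b) from one reflection and the two-sided estimate for $t_2$.

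Section~\ref{sec:construction} describes the three orbits of lines through the symmetry of the icosahedron. Section~\ref{sec:incidences} establishes the concurrences and proves the theorem. Section~\ref{sec:parameter} comments on the role of $\sqrt\varphi$.

\section{The construction and its symmetry}\label{sec:construction}

We recall the classical facts that we need~\cite{Cox73}. The rotation axes of the icosahedron pass through its edge midpoints, face centres, and vertices. They give three $I$-orbits in $\PP^2(\R)$, consisting of $15$ \emph{twofold}, $10$ \emph{threefold}, and $6$ \emph{fivefold axes}. The full symmetry group is $I\times\{\pm1\}$, so every symmetry acts on $\PP^2(\R)$ as an element of $I$. This applies to sign changes and cyclic permutations of the coordinates, and to the $15$ reflections, which are the negatives of the half-turns. The reflecting planes give $15$ projective lines, the \emph{mirrors}. Any two mirrors meet at an axis, and a $k$-fold axis lies on exactly $k$ mirrors.

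The \emph{pole} of the line $[a:b:c]$ is the point $(a:b:c)$. Taking poles commutes with orthogonal transformations. Put
\[
 \cO_{15}=I\cdot[1:0:0],\qquad
 \cO_6=I\cdot[0:\varphi:1],\qquad
 \cO_{30}=I\cdot\ell,\quad\text{where }\ell=[0:1:s].
\]
Thus $\cO_{15}$ is the set of mirrors, whose poles are the twofold axes, and $\cO_6$ is the set of six lines whose poles are the fivefold axes. We write $B=\cO_{15}\cup\cO_6$.

Call a point or line \emph{rational} if it has homogeneous coordinates in $\Q(\sqrt5)$, and \emph{irrational} otherwise. Every axis is spanned by a sum of vertices of the icosahedron, so the axes and the lines of $B$ are rational. The elements of $I$ permute the vertices, so they have entries in $\Q(\sqrt5)$ and preserve rationality. On the other hand, $s\notin\Q(\sqrt5)$, since $s^2=\varphi$ has a negative conjugate.

\begin{lemma}\label{lem:symmetry}
The following statements hold.
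\begin{enumerate}
\item[(a)] An irrational point lies on at most one line of $B$, and an irrational line contains at most one rational point.
\item[(b)] The $I$-orbit of an irrational point has $30$ elements if the point lies on a mirror, and $60$ otherwise.
\item[(c)] Let $m$ be a mirror and let $L\ne m$ be a line whose pole is not on $m$. Then a second line of $I\cdot L$ passes through $L\cap m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two rational lines meet at a rational point, and two rational points span a rational line. This gives (a).

A nontrivial element of $I$ fixes no point of $\PP^2(\R)$ other than its axis, unless it is a half-turn, in which case the other fixed points are those of its mirror. Axes are rational. By (a), the stabilizer of an irrational point therefore has order two if the point lies on a mirror, and is trivial otherwise. This gives (b).

In (c), the reflection in $m$ moves the pole of $L$. Hence it moves $L$, while fixing $L\cap m$.
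\end{proof}

The pole $(0:1:s)$ of $\ell$ is irrational and lies on the mirror $x=0$. Hence $\cO_{30}$ consists of $30$ irrational lines, and $\A_{51}=B\cup\cO_{30}$ has exactly $51$ lines.

\section{Three concurrences and proof of simpliciality}\label{sec:incidences}

Lines that are not all concurrent decompose $\PP^2(\R)$ into $f_0$ vertices, $f_1$ edges, and $f_2$ polygonal chambers, where
\[
 f_0=\sum_{r\ge2}t_r,\qquad f_1=\sum_{r\ge2}r\,t_r,\qquad f_0-f_1+f_2=1.
\]
Each chamber has at least three sides, and the total number of sides in excess of three is $2f_1-3f_2=3f_0-f_1-3$. This proves Melchior's inequality~\cite{Mel41},
\begin{equation}\label{eq:melchior}
 t_2\ \ge\ 3+\sum_{r\ge4}(r-3)t_r,
\end{equation}
and shows that equality holds precisely for simplicial arrangements. It applies to $\A_{51}$, which contains the three coordinate lines.

\begin{lemma}\label{lem:points}
The arrangement $\A_{51}$ has the following concurrences.
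\begin{enumerate}
\item[(a)] The twofold axis $P=(1:0:0)$ lies on at least two lines from each of $\cO_{15}$, $\cO_6$, and $\cO_{30}$.
\item[(b)] The point $Q=(1:-s:0)$ lies on a mirror and on at least four lines of $\cO_{30}$.
\item[(c)] The point $R=(\varphi:s:-1)$ lies on a line of $\cO_6$ and on at least two lines of $\cO_{30}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the lines $[0:1:0]$, $[0:0:1]$, $[0:\varphi:\pm1]$, and $[0:1:\pm s]$. For (c), take $[1:0:\varphi]$, $[0:1:s]$, and $[1:-s:0]$. All of these arise from the three defining lines by sign changes and cyclic permutations.

For (b), the midpoint of the edge joining $(0,\varphi,1)$ to $(\varphi,1,0)$ is proportional to $n=(1,\varphi,\varphi^{-1})$, and $n\cdot n=4$. So the reflection $\sigma(v)=v-\frac12(n\cdot v)\,n$ is a symmetry of the icosahedron. Using $\varphi^2=\varphi+1$, we find
\begin{equation}\label{eq:reflection}
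 -2\varphi\,\sigma(0,1,t)=\bigl(\varphi^2+t,\ 1+\varphi t,\ \varphi(1-\varphi t)\bigr).
\end{equation}
For $t=\pm s$ the first entry is $t$ times the second. After sign changes, it follows that $\cO_{30}$ contains the lines
\[
 [s:1:\pm c_s]\quad\text{and}\quad[s:1:\pm c_{-s}],
 \qquad\text{where } c_t=\varphi\,\frac{1-\varphi t}{1+\varphi t}.
\]
These four lines are distinct, because $0<|c_s|<\varphi<|c_{-s}|$, and they all meet the mirror $z=0$ at~$Q$.
\end{proof}

The points $Q$ and $R$ are irrational. Since $R$ lies on a line of $\cO_6$, it lies on no mirror, by Lemma~\ref{lem:symmetry}(a). Lemma~\ref{lem:symmetry}(b) now gives
\begin{equation}\label{eq:orbits}
 |I\cdot Q|=30,\qquad |I\cdot R|=60.
\end{equation}

\begin{proposition}\label{prop:double}
The arrangement $\A_{51}$ has at most $120$ double points.
\end{proposition}

\begin{proof}
We first count the double points formed by two lines of $B$. Two mirrors meet at an axis, and every axis has multiplicity at least three; for twofold axes this follows from Lemma~\ref{lem:points}(a). By the same lemma, each of the $15$ twofold axes lies on two lines of $\cO_6$, which accounts for all $\binom62=15$ pairs of such lines. Finally, by Lemma~\ref{lem:symmetry}(c), a line of $\cO_6$ can form a double point with a mirror only if the mirror is one of the five through its pole. This leaves at most $6\cdot5=30$ double points.

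Every other double point lies on a line of $\cO_{30}$, so by symmetry it suffices to examine $\ell$. By Lemma~\ref{lem:points} and~\eqref{eq:orbits}, each of the orbits $I\cdot Q$ and $I\cdot R$ has at least $30\cdot4=60\cdot2=120$ incidences with $\cO_{30}$. These are shared equally among the $30$ lines. Hence $\ell$ contains at least four points of $I\cdot Q$ and at least four points of $I\cdot R$. We now follow the other lines as they meet $\ell$.

\begin{enumerate}
\item[(i)] Through $P$ pass two mirrors, two lines of $\cO_6$, and another line of $\cO_{30}$.

\item[(ii)] By Lemma~\ref{lem:symmetry}(a), all points of $\ell$ other than $P$ are irrational, and so the $13$ mirrors not through $P$ cross $\ell$ at $13$ distinct points. The only mirror through the irrational pole of $\ell$ is $x=0$. By Lemma~\ref{lem:symmetry}(c), each of the remaining $12$ crossings lies on another line of $\cO_{30}$. Moreover, four of the $13$ crossings belong to $I\cdot Q$. Each of these lies on three lines of $\cO_{30}$ besides $\ell$, of which at most one has just been counted. Thus at least $12+4\cdot2=20$ other lines of $\cO_{30}$ pass through the crossings.

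\item[(iii)] Four points of $\ell$ belong to $I\cdot R$. They lie on no mirror, so they differ from the points in (i) and (ii). They account for four more lines of $\cO_{30}$ and for the remaining four lines of $\cO_6$.
\end{enumerate}

Every line of $B$ has now appeared, and only $x=0$ can form a double point with $\ell$. Of the other $29$ lines of $\cO_{30}$, at least $1+20+4=25$ meet $\ell$ on a line of $B$, so at most four form a double point with $\ell$. Summing over $\cO_{30}$ counts each double point of this last kind twice. Therefore
\[
 t_2\ \le\ 30+30\cdot1+\frac{30\cdot4}{2}=120.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:construction} that there are $51$ lines. The $15$ twofold axes have multiplicity at least six. The $6$ fivefold axes and the $30$ irrational points of $I\cdot Q$ are $36$ further points, of multiplicity at least five. Proposition~\ref{prop:double} and~\eqref{eq:melchior} give
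\[
 120\ \ge\ t_2\ \ge\ 3+\sum_{r\ge4}(r-3)t_r\ \ge\ 3+3\cdot15+2\cdot36=120.
\]
Equality holds throughout. So $t_2=120$, the arrangement is simplicial, the multiplicities just named are exact, and no other point has multiplicity four or more. In particular, $t_5=36$ and $t_6=15$. All remaining pairs of lines meet at triple points, whence
\[
 3t_3=\binom{51}{2}-120-36\binom52-15\binom62=570
\]
and $t_3=190$.

The other invariants follow from these numbers, as in~\cite{Sil26}. We have $(f_0,f_1,f_2)=(361,1080,720)$. The M\"obius function takes the value $r-1$ at a point of multiplicity $r$, so the linear coefficient of $\chi_{\A_{51}}$ is $f_1-f_0=719$. The constant term is determined by $\chi_{\A_{51}}(1)=0$, and
\[
 \chi_{\A_{51}}(T)=T^3-51T^2+719T-669=(T-1)(T^2-50T+669).
\]
No multiplicity exceeds six, so $\A_{51}$ is not a near-pencil; in rank three, this means that it is irreducible. As $51$ has neither of the forms $2n$ and $4m+1$, it is sporadic.

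Finally, a supersolvable arrangement of rank three has a vertex joined to every other vertex by a line of the arrangement. If $\A_{51}$ had such a vertex, a line of $\A_{51}$ avoiding it would contain at most six vertices. It would then meet at most $6\cdot5=30$ of the other $50$ lines, which is impossible.
\end{proof}

\begin{corollary}[Silva]
A sporadic simplicial arrangement in $\PP^2(\R)$ can have more than $37$ lines.
\end{corollary}

\section{Where the parameter \texorpdfstring{$\sqrt{\varphi}$}{sqrt(phi)} is used}\label{sec:parameter}

The proof uses two properties of $s$. The first is $s\notin\Q(\sqrt5)$, which determines the orbit sizes and keeps the crossings on $\ell$ apart. The second is $s^2=\varphi$, which produces the concurrences at $Q$ and $R$.

Silva observed that $[0:1:t]$, $[1:-t:0]$, and $[1:0:\varphi]$ are concurrent if and only if $t^2=\varphi$ \cite[Section~5]{Sil26}. This is the concurrence at $R$. Formula~\eqref{eq:reflection} shows that the same equation governs $Q$: the line $\sigma[0:1:t]$ contains $(1:-t:0)$ if and only if
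\[
 (\varphi^2+t)-t(1+\varphi t)=\varphi(\varphi-t^2)=0.
\]
Both roots give lines of the single orbit $\cO_{30}$, and each root supplies one mirror-symmetric pair of lines through $Q$. One quadratic condition thus yields both concurrences, and Section~\ref{sec:incidences} shows that together they force every chamber to be a triangle.

\section*{AI usage}
This article was written by Claude (Anthropic). Its proofs use no computer calculation.

\begin{thebibliography}{9}

\bibitem{Ber08}
L.~W. Berman.
Symmetric simplicial pseudoline arrangements.
\emph{Electron. J. Combin.}, 15:R13, 2008.

\bibitem{Cox73}
H.~S.~M. Coxeter.
\emph{Regular Polytopes}.
Dover, New York, third edition, 1973.

\bibitem{Cun12}
M.~Cuntz.
Simplicial arrangements with up to 27 lines.
\emph{Discrete Comput. Geom.}, 48:682--701, 2012.

\bibitem{Cun22}
M.~Cuntz.
A greedy algorithm to compute arrangements of lines in the projective plane.
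\emph{Discrete Comput. Geom.}, 68:107--124, 2022.

\bibitem{CM19}
M.~Cuntz and P.~M\"ucksch.
Supersolvable simplicial arrangements.
\emph{Adv. in Appl. Math.}, 107:32--73, 2019.

\bibitem{GT13}
B.~Green and T.~Tao.
On sets defining few ordinary lines.
\emph{Discrete Comput. Geom.}, 50:409--468, 2013.

\bibitem{Gru09}
B.~Gr\"unbaum.
A catalogue of simplicial arrangements in the real projective plane.
\emph{Ars Math. Contemp.}, 2:1--25, 2009.

\bibitem{Mel41}
E.~Melchior.
\"Uber Vielseite der projektiven Ebene.
\emph{Deutsche Math.}, 5:461--475, 1941.

\bibitem{Sil26}
T.~S.~R. Silva.
A sporadic simplicial arrangement of 51 lines.
Preprint, arXiv:2610.28874, 2026.

\end{thebibliography}
\end{document}
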